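# A short proof of the smoothness of generic critical loci in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braune proved that the constant-rank loci of the differential of a general map from a smooth scheme to affine space are smooth, apart from finitely many singular points in certain cases in characteristic 2. We give a short proof, consisting of a dimension count on a conormal bundle and one elementary lemma of linear algebra. We also show that the list of exceptions in the original statement omits a range of cases, and that the corrected list is sharp.

## 1. Statement and background

Let $k$ be an infinite field and $X$ a smooth $k$-scheme of finite type and pure dimension $n$. Let
$$W\subseteq\Gamma(X,\mathcal O_X^{\oplus r})=\operatorname{Hom}_k(X,\mathbb A^r)$$
be a finite-dimensional linear subspace. We say that $W$ *separates $s$-jets* if the map
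$$W\otimes_k\bar k\longrightarrow(\mathcal O_{X_{\bar k},x}/\mathfrak m_x^{s+1})^{\oplus r}$$
is surjective for every closed point $x$ of $X_{\bar k}$. In [Br] this is called separating principal parts of order $s$. A property holds for *general* $f\in W$ if it holds on a nonempty Zariski-open subset of $W$.

Put $m=\min(n,r)$. For $i\ge0$, the *critical locus* $\Sigma^i(f)\subseteq X$ is the locally closed subscheme where $df$ has rank exactly $m-i$. Its scheme structure is given by the minors of size $m-i+1$.

**Theorem 1.** *Suppose that $W$ separates 2-jets, and let $i\ge0$. For general $f\in W$:*

*(a) $\Sigma^i(f)$ is empty or of pure codimension $c=i(|n-r|+i)$ in $X$.*

*(b) $\Sigma^i(f)$ is smooth over $k$ outside a finite set.*

*(c) $\Sigma^i(f)$ is smooth over $k$ if $\operatorname{char}k\ne2$, or if $i\ne1$, or if $r=1$ and $n$ is even.*

This is Braune's main theorem [Br, Theorem 1.1], with one necessary correction. For $\operatorname{char}k=2$ and $i=1$, the statement in [Br] lists only two exceptions to smoothness: $r\ge n$, and $r=1$ with $n$ odd. It therefore also asserts smoothness when $1<r<n$. **That assertion is false**, as the next theorem shows. Theorem 1 contains every other assertion of [Br, Theorem 1.1].

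**Theorem 2.** *Suppose that $\operatorname{char}k=2$, that $X\neq\varnothing$, and that $W$ separates 4-jets. Suppose that $1\le r\le 2n-1$, and that $n$ is odd if $r=1$. Then $\Sigma^1(f)$ is not smooth for general $f\in W$.*

For example, in characteristic 2 a general map $\mathbb A^3\to\mathbb A^2$ of degree at most 4 has a singular critical curve. If $r\ge2n$, then $\Sigma^1(f)$ is empty for general $f$ by (a). So the list in (c) is sharp.

The omission in [Br] is a slip in the statement rather than in the method. Conditions (a′) and (b′) in the proof of [Br, Theorem 9.3] give the correct list, and the range $1<r<n$ is lost when they are restated.

### Previous results

Theorem 1 is an algebraic analogue of a theorem of Thom [T], and in characteristic zero it follows from generic smoothness. In arbitrary characteristic, the case $r=1$ is Kollár's algebraic Morse lemma [Ko, Proposition 18]. Roberts [R] proved related smoothness results for the corank-one loci of generic projections whose target has dimension at least that of the source. Recently Olechnowicz and Weinreich [OW] proved, in every characteristic, that the critical scheme of a general degree-$d$ endomorphism of $\mathbb P^n$ is integral when $n,d\ge2$.

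To my knowledge, the only previous proof of the general theorem is Braune's, which is developed over Sections 2–12 of [Br]. It has four stages:

1. It constructs intrinsic differentials for families of jets.
2. It stratifies a space of partially symmetric tensors by two rank conditions.
3. It computes the codimension of every stratum using Grassmannians and Schubert cells.
4. It minimizes the resulting quadratic function over the lattice points of a polygon, case by case.

### What is new

The main contribution is the proof of Theorem 1 in Section 2, which needs none of these four stages. At a singular point of $\Sigma^i(f)$, the differentials of the defining equations satisfy a linear relation. We record one such relation and ignore how many there are. Once the point, the Jacobian matrix and the relation are fixed, the conditions on $f$ are *linear*, and their rank is found in a few lines. This treats all characteristics together and shows where the exceptions come from.

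Theorem 2 is also new, and is proved in Section 3. For completeness, Section 4 proves Braune's companion theorem on second-order singularities. Section 2 does not depend on these later sections, and no result of [Br] is used anywhere.

The general strategy is classical. Counting dimensions on a conormal bundle is the usual proof of Bertini's theorem [H, II.8.18], and Kleiman [Kl] used a count of tangent data to prove transversality in positive characteristic. Replacing Sard's theorem by a count on jets of one higher order was suggested by Gromov [G, p. 33]. That idea was developed for real manifolds by Bernard and Mandorino [BM], and it also underlies [Br]. Both of those papers stratify by rank.

## 2. Proof of Theorem 1

We use only the Jacobian criterion, Krull's height theorem, and the theorem on fibre dimension [H, Exercise II.3.22]. The last says that if $V\to V'$ is a dominant morphism of irreducible varieties, then every component of a fibre has dimension at least $\dim V-\dim V'$, and the general fibre is nonempty of exactly that dimension.

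### Reductions

We may assume that $k$ is algebraically closed. Indeed, the conclusions can be checked over $\bar k$, and every nonempty open subset of $W\otimes\bar k$ contains a nonempty open subset of $W$. To see the latter, expand a nonzero polynomial vanishing on the complement in a $k$-basis of $\bar k$, and take the nonvanishing locus of one nonzero component. From now on, points are closed points.

By passing to a finite open cover, with the same parameter space $W$, we may assume that $X$ is affine and irreducible and has functions $x_1,\dots,x_n$ whose differentials form a basis of $\Omega_X$. Let $\partial_1,\dots,\partial_n$ be the dual derivations.

The locus $\Sigma^0(f)$ is open in $X$, and $\Sigma^i(f)$ is empty for $i>m$. So we assume $1\le i\le m$ and put $\rho=m-i$.

We apply the theorem on fibre dimension in the following form.

> **Counting principle.** Let $Y$ be of finite type over $k$, and let $V\subseteq Y\times W$ be locally closed. Suppose that every fibre $V_y\subseteq W$ has codimension at least $e$. Then for general $f$ the fibre $V_f\subseteq Y$ has dimension at most $\dim Y-e$. In particular, it is empty if $e>\dim Y$.

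This holds because $\dim V\le\dim Y+\dim W-e$.

### Jacobians and Hessians

Let $M$ be the space of $r\times n$ matrices, and let
$$\mathcal H=\{Q+Q^{\mathsf T}: Q\text{ an }n\times n\text{ matrix}\}.$$
For $f=(f_1,\dots,f_r)$, write $Jf=(\partial_bf_\ell)_{\ell,b}$ and $Hf_\ell=(\partial_a\partial_bf_\ell)_{a,b}$.

Fix $x\in X$ and put $t_a=x_a-x_a(x)$. A function congruent to $\alpha_0+\sum\alpha_at_a+\sum Q_{ab}t_at_b$ modulo $\mathfrak m_x^3$ has gradient $(\alpha_1,\dots,\alpha_n)$ and Hessian $Q+Q^{\mathsf T}$ at $x$. Since $W$ separates 2-jets, we obtain a **surjective linear map**
$$W\longrightarrow M\times\mathcal H^r,\qquad f\longmapsto\big(Jf(x);\,Hf_1(x),\dots,Hf_r(x)\big).\tag{1}$$

For $\lambda\in M$, let $\lambda_1,\dots,\lambda_r\in k^n$ be its rows, written as column vectors.

**Lemma.** *Let $0\ne\lambda\in M$. The linear map*
$$L_\lambda:\mathcal H^r\to k^n,\qquad(H_1,\dots,H_r)\mapsto\sum_\ell H_\ell\lambda_\ell$$
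*has rank $n$, unless $\operatorname{char}k=2$ and $\operatorname{rank}\lambda=1$. In that case it has rank $n-1$.*

*Proof.* The space $\mathcal H$ is spanned by the matrices $E_{ab}+E_{ba}$, where the $E_{ab}$ are the matrix units. So $w\in k^n$ annihilates the image of $L_\lambda$ if and only if every row $v$ of $\lambda$ satisfies
$$w_av_b+w_bv_a=0\qquad\text{for all }a,b.$$
Suppose that $\operatorname{char}k\ne2$, and choose $v$ and $b$ with $v_b\ne0$. Taking $a=b$ gives $w_b=0$, and then $w_a=0$ for all $a$.

In characteristic 2, the equations say that $w$ is a multiple of every nonzero row of $\lambda$. Such $w$ form a line if $\operatorname{rank}\lambda=1$, and are zero otherwise. ∎

### The codimension

Let $Z\subseteq M$ be the scheme of matrices of rank exactly $\rho$, so that $\Sigma^i(f)=(Jf)^{-1}(Z)$ as schemes. Write a matrix in blocks $A_{11},A_{12},A_{21},A_{22}$, with $A_{11}$ of size $\rho\times\rho$. Row and column operations preserve ideals of minors. Hence, where $A_{11}$ is invertible, $Z$ is defined by
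$$A_{22}-A_{21}A_{11}^{-1}A_{12}=0.\tag{2}$$
These are $(r-\rho)(n-\rho)=c$ equations with independent differentials. Up to permuting rows and columns, such charts cover $Z$. Thus $Z$ is smooth of codimension $c$. It is irreducible, being an orbit of $\mathrm{GL}_r\times\mathrm{GL}_n$.

By (1), for each $x$ the condition $Jf(x)\in Z$ has codimension $c$ in $W$. The counting principle gives $\dim\Sigma^i(f)\le n-c$ for general $f$. Since $\Sigma^i(f)$ is locally defined by $c$ equations, each of its components has dimension at least $n-c$. This proves (a).

### The singular points

Identify $M$ with its dual by the pairing $\langle\lambda,B\rangle=\sum\lambda_{\ell b}B_{\ell b}$. For $A\in Z$, let $N_A=(T_AZ)^\perp\subseteq M$ be the conormal space. The differentials of $c$ local equations of $Z$ form a basis of $N_A$.

Let $x\in\Sigma^i(f)$ and $A=Jf(x)$. If a local equation $\phi$ of $Z$ has differential $\lambda$ at $A$, then by the chain rule $\phi\circ Jf$ has gradient $\sum_\ell Hf_\ell(x)\lambda_\ell$ at $x$. Therefore
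$$\dim T_x\Sigma^i(f)=n-c+\dim\Big\{\lambda\in N_A:\ \sum_\ell Hf_\ell(x)\lambda_\ell=0\Big\}.\tag{3}$$

Consider the variety
$$Y=\{(x,A,[\lambda]):\ x\in X,\ A\in Z,\ 0\ne\lambda\in N_A\},$$
where $[\lambda]$ denotes the line spanned by $\lambda$. It is a $\mathbb P^{c-1}$-bundle over $X\times Z$. So it is irreducible, and
$$\dim Y=n+(nr-c)+(c-1)=nr+n-1.$$
Call $(x,A,[\lambda])\in Y$ a *witness* for $f$ if
$$Jf(x)=A\qquad\text{and}\qquad\sum_\ell Hf_\ell(x)\lambda_\ell=0.\tag{4}$$
This is a closed condition on $Y\times W$. By (a) and (3), for general $f$ the singular points of $\Sigma^i(f)$ are exactly the points $x$ that occur in a witness.

Fix a point of $Y$. By (1), the maps $f$ satisfying (4) form an affine subspace of $W$ of codimension $nr+\operatorname{rank}L_\lambda$. If $\operatorname{char}k=2$, let $Y_1\subseteq Y$ be the closed subset where $\operatorname{rank}\lambda=1$. Otherwise let $Y_1=\varnothing$. The Lemma and the counting principle give:

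- Over $Y\setminus Y_1$ the codimension is $nr+n>\dim Y$. So a general $f$ has no witness in $Y\setminus Y_1$.
- Over $Y_1$ the codimension is $nr+n-1=\dim Y$. So a general $f$ has finitely many witnesses in $Y_1$. It has none if $Y_1\ne Y$, because then $\dim Y_1<\dim Y$.

This proves (b), and it proves (c) when $\operatorname{char}k\ne2$.

Next let $i\ge2$, and let $A_0=\left(\begin{smallmatrix}I_\rho&0\\0&0\end{smallmatrix}\right)$. By (2), $N_{A_0}$ consists of all matrices supported in the lower right $(r-\rho)\times(n-\rho)$ block. It therefore contains a matrix of rank $\min(r-\rho,n-\rho)=i\ge2$. Hence $Y_1\ne Y$, and (c) holds.

Finally, let $i=r=1$ with $n$ even. Then $Z=\{0\}$, and by (4) a point $x$ occurs in a witness only if $Jf(x)=0$ and $\det Hf(x)=0$. The space $\mathcal H$ contains an invertible matrix, namely the Hessian of $x_1x_2+\dots+x_{n-1}x_n$. So by (1), for each $x$ these conditions have codimension $n+1$ in $W$. By the counting principle, a general $f$ satisfies them at no point of $X$.

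This completes the proof of Theorem 1. ∎

## 3. The exceptions occur: proof of Theorem 2

Make the same reductions as in Section 2. It suffices to treat one nonempty open subset of $X$. Now $\operatorname{char}k=2$, $i=1$ and $c=|n-r|+1$. The hypothesis on $r$ gives $d:=n-c\ge0$.

### One isolated singularity suffices

Since $i=1$, every nonzero element of $N_{A_0}$ has rank 1. For $g\in\mathrm{GL}_r$ and $h\in\mathrm{GL}_n$ we have $N_{gA_0h}=(g^{\mathsf T})^{-1}N_{A_0}(h^{\mathsf T})^{-1}$. Hence $Y_1=Y$.

So (4) is a linear system of constant rank $nr+n-1=\dim Y$, solvable over every point of $Y$. Its solution set $I\subseteq Y\times W$ is an affine bundle over $Y$. It is therefore irreducible of dimension $\dim W$.

We will find $f\in W$ and $x\in\Sigma^1(f)$ with the following property.

> $(*)$ The tangent space of $\Sigma^1(f)$ has dimension $d+1$ at $x$, and dimension $d$ at all its other points near $x$.

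By (3), the fibre of $I\to W$ over this $f$ then has an isolated point. By the theorem on fibre dimension, the closure of the image of $I$ has dimension $\dim I=\dim W$. Thus $I\to W$ is dominant, and a general member of $W$ has a witness. As noted after (4), its critical locus is then singular.

### Construction

Choose $x\in X$ and local coordinates $z,u_1,\dots,u_d,v_1,\dots,v_{c-1}$ vanishing at $x$. Put
$$F=z^3+z(u_1^3+\dots+u_d^3).$$
For even $s$, put $q_s=v_1v_2+v_3v_4+\dots+v_{s-1}v_s$, with $q_0=0$. Define a germ of a map to $\mathbb A^r$ by
$$
f^0=\begin{cases}
(u_1,\dots,u_d,v_1,\dots,v_{c-1};\ F,\ zv_1,\dots,zv_{c-1})&\text{if }r\ge n,\\[2pt]
(u_1,\dots,u_d;\ F+q_{c-1})&\text{if }r<n\text{ and }c\text{ is odd},\\[2pt]
(u_1,\dots,u_{d-1},v_{c-1};\ F+q_{c-2}+u_dv_{c-1})&\text{if }r<n\text{ and }c\text{ is even}.
\end{cases}
$$
In the last case $d=r-1\ge1$, because $r=1$ would make $n=c$ even. In every case, the entries before the semicolon are $m-1$ of the coordinates.

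Since $W$ separates 4-jets, there is $f\in W$ with $f\equiv f^0\pmod{\mathfrak m_x^5}$. Replace those $m-1$ coordinates by the corresponding components of $f$. This changes them by elements of $\mathfrak m_x^5$, so we still have local coordinates and the congruence still holds. Property $(*)$ does not depend on the coordinates.

By (2), $\Sigma^1(f)$ is now defined near $x$ by the $c$ partial derivatives of the remaining components of $f$ with respect to the remaining coordinates. In each of the three cases, these derivatives can be labelled $e_0,\dots,e_{c-1}$ so that
$$e_0\equiv z^2+u_1^3+\dots+u_d^3\pmod{\mathfrak m_x^4},\qquad e_s\equiv v_s\pmod{\mathfrak m_x^2}\quad(1\le s\le c-1).$$
Hence $S=\{e_1=\dots=e_{c-1}=0\}$ is smooth at $x$, with local coordinates $z,u_1,\dots,u_d$. Near $x$, the scheme $\Sigma^1(f)$ is the hypersurface in $S$ defined by $G=e_0|_S$. Let $\mathfrak n$ be the maximal ideal of $\mathcal O_{S,x}$. Since $G\in\mathfrak n^2$, the tangent space of $\Sigma^1(f)$ at $x$ has dimension $d+1$.

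Let $\mathfrak a=(G,\partial G/\partial u_1,\dots,\partial G/\partial u_d)$. These generators are congruent to $z^2,u_1^2,\dots,u_d^2$ modulo $\mathfrak n^3$. Every monomial of degree $d+2$ in $d+1$ variables is divisible by the square of a variable, so $\mathfrak n^{d+2}\subseteq\mathfrak a+\mathfrak n^{d+3}$. Nakayama's lemma gives $\mathfrak n^{d+2}\subseteq\mathfrak a$.

Thus $x$ is an isolated zero of $\mathfrak a$, and $dG\ne0$ at all other nearby points of $\Sigma^1(f)$. This proves $(*)$ and Theorem 2. ∎

**Illustration.** The smallest omitted case is $(n,r)=(3,2)$. For a map $(v,g(z,u,v))$, the critical locus is $g_z=g_u=0$. In characteristic 2,
$$dg_z=g_{zu}\,du+g_{zv}\,dv,\qquad dg_u=g_{zu}\,dz+g_{uv}\,dv.$$
These two forms are dependent exactly when $g_{zu}=0$, which is a single condition on the critical curve. The model above has $g=z^3+zu^3+uv$, and its critical curve is the cusp $z^2=u^3$, $v=zu^2$.

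## 4. Second-order singularities

The same setup gives Braune's companion result [Br, Theorem 1.3]. The argument is the classical one of Levine [L] (see also [GG, Chapter VI]), and I claim no new idea in this section.

On $\Sigma^i(f)$, the sheaves $K=\ker df$ and $C=\operatorname{coker}df$ are vector bundles of ranks $\kappa=n-m+i$ and $\gamma=r-m+i$. Restricting the Hessians to $K$ and projecting to $C$ gives a map
$$d^2f:K\to\mathcal Hom(K,C).$$
It is independent of the coordinates, because a change of coordinates alters the Hessian by terms in the image of $df$. Let $\Sigma^{i,j}(f)\subseteq\Sigma^i(f)$ be the determinantal subscheme where $d^2f$ has rank exactly $\min(\kappa,\kappa\gamma)-j$.

Put $\beta(s)=s(s+1)/2$ if $\operatorname{char}k\ne2$, and $\beta(s)=s(s-1)/2$ if $\operatorname{char}k=2$.

**Theorem 3 (Braune).** *Suppose that $W$ separates 2-jets, and let $i,j\ge0$. For general $f\in W$, the scheme $\Sigma^{i,j}(f)$ is empty or of pure codimension*
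$$i(|n-r|+i)+j(\kappa-j)(\gamma-1)+\gamma\beta(j)$$
*in $X$. It is smooth if $\operatorname{char}k=0$.*

*Proof.* Make the reductions of Section 2. If $i=0$, the locus is open for $j=0$ and empty otherwise. It is also empty if $i>m$ or $j>\kappa$. So assume $1\le i\le m$ and $j\le\kappa$.

Call a bilinear form *admissible* if it is symmetric when $\operatorname{char}k\ne2$, and alternating when $\operatorname{char}k=2$. Thus $\mathcal H$ is the space of admissible forms on $k^n$, and the admissible forms on $k^s$ form a space of dimension $\beta(s)$.

Let $K$ and $C$ now denote the kernel and cokernel bundles on $Z$. Let $E\to Z$ be the vector bundle of admissible forms $K\times K\to C$. Let $D\subseteq E$ be the determinantal subscheme where $K\to\mathcal Hom(K,C)$ has rank exactly $\kappa-j$.

By the row and column operations used for (2), a map of bundles over any scheme has rank exactly $s$ in the determinantal sense if and only if it is locally of the form $\left(\begin{smallmatrix}I_s&0\\0&0\end{smallmatrix}\right)$. Its kernel is then a subbundle. So for any $Z$-scheme $T$, a $T$-point of $D$ is the same as a pair consisting of:

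- a subbundle $R\subseteq K_T$ of rank $j$, and
- an admissible $C_T$-valued form on $K_T/R$ whose radical is zero in every fibre.

Hence $D$ is an open subscheme of a vector bundle of rank $\gamma\beta(\kappa-j)$ over the Grassmann bundle of $j$-planes in $K$. It is smooth, and if it is nonempty its codimension in $E$ is
$$\delta=\gamma\beta(\kappa)-\gamma\beta(\kappa-j)-j(\kappa-j)=j(\kappa-j)(\gamma-1)+\gamma\beta(j).$$

By (1), the morphism $X\times W\to M\times\mathcal H^r$ is smooth, since it is a surjection of vector bundles over $X$ followed by the projection along $X$. The natural map $Z\times\mathcal H^r\to E$ is also a surjection of vector bundles, because admissible forms extend from subspaces. Therefore the preimage of $D$ in $X\times W$ is smooth, and it is empty or of pure codimension $c+\delta$.

The fibre of this preimage over $f\in W$ is $\Sigma^{i,j}(f)$. The theorem on fibre dimension, applied to each component, gives the codimension. In characteristic zero, the general fibre of a morphism from a smooth variety is smooth [H, III.10.7], which gives the last assertion. ∎
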